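\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof that bounded degree graphs have linear\\ zero-sum Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and a finite abelian group $\Gamma$, the zero-sum Ramsey number $R(G,\Gamma)$ is the least $t$ such that every coloring of $E(K_t)$ by elements of $\Gamma$ contains a copy of $G$ whose colors add up to zero. Katz, Lian, Malekshahian and Shapiro proved that $R(G,\Gamma)\leq C(\Delta)\cdot v(G)$ whenever $G$ has maximum degree $\Delta$ and $|\Gamma|$ divides $e(G)$.

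We give a short proof of their theorem. A single greedy procedure shows that $R(G,\Gamma)\leq R_r(G)+(3\Delta+4)|\Gamma|$, where $R_r(G)$ is the classical $r$-color Ramsey number and $r$ depends only on $\Delta$.
\end{abstract}

\section{Introduction}

The $r$-color Ramsey number $R_r(G)$ of a graph $G$ is the least $t$ such that every $r$-coloring of $E(K_t)$ contains a monochromatic copy of $G$. In \emph{zero-sum} Ramsey theory, which grew out of the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ}, the colors are elements of a group and one asks only that they cancel. The following notion goes back, for cyclic groups, to Bialostocki and Dierker \cite{BD92}.

\begin{defn}
Let $G$ be a graph and $\Gamma$ a finite abelian group whose exponent divides $e(G)$. The \emph{zero-sum Ramsey number} $R(G,\Gamma)$ is the least $t$ such that every coloring $c:E(K_t)\to\Gamma$ admits a copy $G'$ of $G$ with $\sum_{e\in E(G')}c(e)=0$.
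\end{defn}

Monochromatic copies are zero-sum, so this number is finite. Caro \cite{Caro94} determined it for $\Gamma=\ZZ_2$, and his survey \cite{Carosurvey} covers the early work. Our subject is the following theorem, in which the group may be as large as the graph.

\begin{theorem}[Katz, Lian, Malekshahian and Shapiro \cite{KLMS}]\label{main}
For every positive integer $\Delta$ there is a constant $C=C(\Delta)$ with the following property. If $G$ has maximum degree at most $\Delta$ and $\Gamma$ is a finite abelian group whose order divides $e(G)$, then
\[R(G,\Gamma)\leq C\cdot v(G).\]
\end{theorem}

Sharper bounds, of the form $v(G)+O(p)$, are known for $\Gamma=\ZZ_p$ when $p$ is a prime that is sufficiently small compared with $G$. They were proved by Colucci and D'Emidio \cite{CD25} for forests, by Shapiro \cite{Shapiro} for $d$-degenerate graphs with $d$ fixed and $p>2d$, and by Heath and Simmons \cite{HS26} for graphs with a large $2$-packing. We know of no proof of Theorem~\ref{main} itself other than the original one.

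Colorings that use only the elements $0$ and $1$ show that $R(G,\ZZ_{e(G)})\geq R_2(G)$. Theorem~\ref{main} therefore contains the two-color case of the following classical result, which we state in its standard multicolor form (see also \cite{FS09}).

\begin{theorem}[Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}]\label{ramseylinear}
For all positive integers $r$ and $\Delta$ there is a constant $C'(r,\Delta)$ such that every graph $G$ of maximum degree at most $\Delta$ satisfies $R_r(G)\leq C'(r,\Delta)\cdot v(G)$.
\end{theorem}

As in \cite{KLMS}, we take Theorem~\ref{ramseylinear} as given. It is the only result we quote. The reduction to it, which is the content of \cite{KLMS}, is proved here from scratch in the following additive form.

\begin{theorem}\label{reduction}
For every positive integer $\Delta$ there are integers $r$ and $\alpha$ with the following property. If $G$ has maximum degree at most $\Delta$ and $\Gamma$ is a finite abelian group whose order divides $e(G)$, then
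\[R(G,\Gamma)\leq R_r(G)+(3\Delta+4)|\Gamma|.\]
If moreover $e(G)\geq\alpha|\Gamma|$, then $R(G,\Gamma)\leq v(G)+(3\Delta+4)|\Gamma|$.
\end{theorem}

If $G$ has no edges or $\Gamma$ is trivial, then every copy of $G$ is zero-sum, so we exclude these cases from now on. Then $|\Gamma|\leq e(G)\leq\Delta v(G)/2$, and Theorem~\ref{main} follows with $C=C'(r,\Delta)+\Delta(3\Delta+4)/2$.

Several ideas in our proof come from \cite{KLMS}: adjusting the sum by disjoint gadgets, describing an edge coloring by a vertex coloring, giving up vertices in return for a smaller subgroup, embedding vertices in bundles with suitable degree sums, and bounding torsion by Fact~\ref{torsion}. Our gadgets are the simplest ones used there, and over $\ZZ_p$ they also appear in \cite{HS26,Shapiro}.

The main new step is to measure progress against the set of \emph{all} values of available gadgets, using the subset sum method of Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{Olson75}. This removes the need for gadgets of high multiplicity, gadgets with two free vertices, Kneser's theorem and the chain of quotient groups. It also leaves one phase in place of two, and the structural analysis of both phases is replaced by the short Lemma~\ref{structure}. A pigeonhole argument on degrees makes the gadgets independent of the bundles. The price is a larger value of $C(\Delta)$; see Section~\ref{sec.conclusion}.

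\subsection{Terminology and notation}

Fix $\Delta$, $G$ and $\Gamma$ as in Theorem~\ref{reduction} and write $n=e(G)$. Thus $2\leq|\Gamma|\leq n$, and $ng=0$ for all $g\in\Gamma$. We use the constants
\[\alpha=(3\Delta^2)^{\Delta+1},\qquad \beta=81\alpha^3,\qquad q=\alpha\Delta^{\beta}\beta^{3\Delta},\qquad r=q^2\beta^6,\]
all of which depend only on $\Delta$. Fix also an integer $N\geq v(G)$, a complete graph on a vertex set $R_0$ with
\[|R_0|=N+(3\Delta+4)|\Gamma|,\]
and a coloring $c$ of its edges by elements of $\Gamma$. An \emph{embedding} is an injection $\phi:V(G)\to R_0$, and its \emph{sum} is $c(\phi)=\sum_{uv\in E(G)}c(\phi(u)\phi(v))$.

We write $[k]=\{1,\dots,k\}$. For $P\subseteq\Gamma$, let $P^{(j)}=P+\dots+P$ be the sumset with $j$ summands, so that $|P^{(j)}|\leq|P|^j$. For a subgroup $H\leqslant\Gamma$ and an integer $d$, let $dH=\{dh:h\in H\}$.

\subsection{Organization}

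Section~\ref{sec.example} explains the idea. Sections~\ref{sec.algebra}, \ref{sec.blueprints} and~\ref{sec.gadgets} contain what we need about the group, the graph and the coloring, respectively. We prove Theorem~\ref{reduction} in Section~\ref{sec.algorithm} and close with some remarks in Section~\ref{sec.conclusion}.

\section{Intuition and proof outline for a cycle}\label{sec.example}

Let $G$ be a cycle of prime length $p$ and let $\Gamma=\ZZ_p$. If a copy of $G$ contains the path $uxu'$, then replacing $x$ by an unused vertex $y$ changes its sum by $c(uy)+c(u'y)-c(ux)-c(u'x)$. Call these four vertices a gadget, and call the change its value. Disjoint gadgets can be switched independently. So we win if the subset sums of their values cover $\ZZ_p$, provided that the gadgets are few enough to fit into one copy of $G$.

Choose gadgets greedily, each time enlarging the set $S$ of subset sums as much as possible. Let $P$ be the set of values of the gadgets still available. As long as $S$ and its complement both have linear size, a step gains $\Omega(|P|)$ new sums. Hence either we finish after few steps, or at some point $|P|$ is bounded. In the second case the unused vertices turn out to span a bounded number of colors, and so they contain a monochromatic copy of $G$.

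Three further points arise in general.
\begin{enumerate}
\item The values may generate a proper subgroup $H$ of $\Gamma$, which could shrink as vertices are used up. An extremal choice of the initial vertex set stops it from shrinking.
\item Gadgets only correct errors lying in $H$, so we need an embedding whose sum is in $H$. Modulo $H$, the coloring has the form $c(xy)=s+f(x)+f(y)$, where $df(x)=0$ for every degree $d$ at which we allow gadgets. We place the gadgets on vertices of $G$ with such degrees, and make the other vertices cancel in small bundles.
\item A bound on $|P|$ only bounds the number of values of $df$, rather than of $f$. However, if the procedure is slow, then $H$ has bounded index and boundedly many generators, so multiplication by $d$ has bounded kernel.
\end{enumerate}

\section{Algebra basics}\label{sec.algebra}

The first lemma combines the averaging argument of \cite{EH64,Olson75} with the usual bound on the diameter of a graph of large minimum degree. It is a form of the known relation between expansion and diameter in Cayley graphs; see Babai and Szegedy \cite{BS92}.

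\begin{lemma}\label{growth}
Let $H$ be a finite abelian group generated by a set $P$ with $0\in P=-P$. For every $S\subseteq H$ there is some $g\in P$ with
\[|(S+g)\setminus S|\geq\frac{|P|}{3}\cdot\frac{|S|}{|H|}\cdot\frac{|H\setminus S|}{|H|}.\]
\end{lemma}

\begin{proof}
Put $\lambda(h)=|(S+h)\setminus S|$. Comparing both $S+a+b$ and $S$ with $S+b$ shows that $\lambda(a+b)\leq\lambda(a)+\lambda(b)$. Since $\sum_{h\in H}\lambda(h)=|S||H\setminus S|$, we can fix $h$ with $\lambda(h)\geq|S||H\setminus S|/|H|$.

Write $h=g_1+\dots+g_\ell$ with all $g_i\in P$ and $\ell$ minimal. The translates $g_1+\dots+g_{3j}+P$ for $0\leq j\leq\ell/3$ are pairwise disjoint, as otherwise three or more consecutive summands could be replaced by two. Hence $\ell\leq3|H|/|P|$, and the lemma follows from $\lambda(h)\leq\ell\cdot\max_{g\in P}\lambda(g)$.
\end{proof}

The next fact is equivalent to the lemma proved in the appendix of \cite{KLMS}. We give a direct proof.

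\begin{fact}\label{torsion}
If $H\leqslant\Gamma$ is generated by at most $b$ elements and $d\geq1$, then the map $g\mapsto dg$ on $\Gamma$ has a kernel of size at most $[\Gamma:H]\cdot d^{\,b}$.
\end{fact}

\begin{proof}
The kernel has size $[\Gamma:d\Gamma]\leq[\Gamma:dH]=[\Gamma:H]\cdot|H/dH|$, and the abelian group $H/dH$ is generated by at most $b$ elements of order dividing $d$.
\end{proof}

\section{Finding blueprints}\label{sec.blueprints}

Each gadget will be placed on a closed neighborhood in $G$, called a \emph{blueprint} in \cite{KLMS}. We want many disjoint blueprints in which every degree that occurs is also available as the degree of a center.

\begin{lemma}\label{blueprints}
There is a non-empty set $D\subseteq[\Delta]$ with the following property. For all $k\leq n/\alpha$ and $d_1,\dots,d_k\in D$, there are vertices $v_1,\dots,v_k$ of $G$ with $\deg(v_i)=d_i$ whose closed neighborhoods are pairwise disjoint and contain only vertices with degrees in $D$.
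\end{lemma}

\begin{proof}
Let $D_j$ be the set of $d\in[\Delta]$ such that at least $n/(3\Delta^2)^j$ vertices have degree $d$. At least $2n/\Delta$ vertices are not isolated, so $\emptyset\neq D_1\subseteq D_2\subseteq\dots\subseteq[\Delta]$. Hence $D_j=D_{j+1}$ for some $j\in[\Delta]$. Put $D=D_j$ and $t=n/(3\Delta^2)^{j+1}\geq n/\alpha$. Every degree in $D$ occurs at least $3\Delta^2t$ times, and every degree in $[\Delta]\setminus D$ occurs fewer than $t$ times.

Choose the $v_i$ in turn. Fewer than $\Delta^2t$ vertices have a neighbor whose degree is outside $D$, and at most $(\Delta^2+1)k\leq2\Delta^2t$ vertices are within distance two of an earlier choice. So some vertex of degree $d_i$ is of neither kind, and we take it as $v_i$.
\end{proof}

We fix this set $D$ for the rest of the paper.

\section{Gadgets and well-behaved colorings}\label{sec.gadgets}

\begin{defn}
A \emph{gadget} in a set $Y\subseteq R_0$ is a triple $(U,x,y)$, where $U\subseteq Y$ has size $|U|\in D$ and $x,y$ are distinct vertices of $Y\setminus U$. Its \emph{value} is
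\[\sum_{u\in U}\bigl(c(uy)-c(ux)\bigr).\]
Let $P(Y)$ consist of $0$ and the values of all gadgets in $Y$, and let $H(Y)$ be the subgroup generated by $P(Y)$.
\end{defn}

Exchanging $x$ and $y$ shows that $P(Y)=-P(Y)$. The next lemma says that, up to a bounded number of gadget values, every edge coloring comes from a vertex coloring. It is a quantitative version of what is called \emph{well-behaved} in \cite{KLMS}.

\begin{lemma}\label{structure}
Let $Y\subseteq R_0$ have at least $\Delta+3$ vertices and let $P=P(Y)$. There are $s\in\Gamma$ and $f:Y\to\Gamma$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $d\cdot f(x)\in P^{(3\Delta)}$ for all $x\in Y$ and $d\in D$; and
\item $c(xy)\in s+f(x)+f(y)+P^{(6)}$ for all distinct $x,y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w\in Y$. For $x\in Y$ and $u\in Y\setminus\{w,x\}$, put $f_u(x)=c(ux)-c(uw)$. Let $f(x)$ be any one of the elements $f_u(x)$. Note that $f(w)=f_u(w)=0$.

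Let $x\neq w$ and $d\in D$. For every $d$-element set $U\subseteq Y\setminus\{w,x\}$, the sum $\sum_{u\in U}f_u(x)$ is the value of the gadget $(U,w,x)$, so it lies in $P$. Since $|Y|\geq d+3$, any two distinct vertices $u,u'\in Y\setminus\{w,x\}$ can be extended to two such sets by adding the same $d-1$ vertices. Subtracting the two sums gives $f_u(x)-f_{u'}(x)\in P^{(2)}$. Therefore
\begin{equation}\label{eq.close}
f_u(x)-f(x)\in P^{(2)}\qquad\text{for all }x\in Y\text{ and }u\in Y\setminus\{w,x\}.
\end{equation}
Summing \eqref{eq.close} over $u\in U$ gives $d\cdot f(x)\in P^{(2d+1)}\subseteq P^{(3\Delta)}$, which proves (i).

For (ii), put $c'(xy)=c(xy)-f(x)-f(y)$. Then \eqref{eq.close} says that $c'(ux)-c'(uw)\in P^{(2)}$ whenever $u\notin\{w,x\}$. Fix $z\in Y\setminus\{w\}$ and let $s=c'(zw)$. Given an edge $xy$, we may assume that $x\neq w$. If $x=z$, then $c'(xy)-s\in P^{(2)}$. Otherwise
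\[c'(xy)-s=\bigl(c'(xy)-c'(xw)\bigr)-\bigl(c'(xz)-c'(xw)\bigr)+\bigl(c'(zx)-c'(zw)\bigr)\in P^{(6)}.\qedhere\]
\end{proof}

\section{The algorithm}\label{sec.algorithm}

\subsection{Choosing the vertex pool}

Choose $X\subseteq R_0$ to maximize $|X|-2(\Delta+2)|H(X)|$, and write $H=H(X)$.

\begin{lemma}\label{pool}
If $Y\subseteq X$ and $|X\setminus Y|<(\Delta+2)|H|$, then $H(Y)=H$ and $|Y|\geq N+\Delta|\Gamma|$.
\end{lemma}

\begin{proof}
By the hypothesis, and by comparing $X$ with $R_0$, we have
\[|Y|-(\Delta+2)|H|>|X|-2(\Delta+2)|H|\geq|R_0|-2(\Delta+2)|\Gamma|=N+\Delta|\Gamma|.\]
This gives the bound on $|Y|$. If $H(Y)$ were a proper subgroup of $H$, then $2|H(Y)|\leq|H|$, and the first inequality would contradict the choice of $X$.
\end{proof}

Since $N+\Delta|\Gamma|\geq2+2\Delta\geq\Delta+3$, Lemma~\ref{structure} applies to every such $Y$, including $X$ itself.

\subsection{The greedy algorithm}

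Start with $Y_1=X$ and $S_1=\{0\}$. At step $i$, stop if $S_i=H$. Otherwise, choose a gadget $(U_i,x_i,y_i)$ in $Y_i$ whose value $g_i$ maximizes $|(S_i+g_i)\setminus S_i|$, and set
\[S_{i+1}=S_i\cup(S_i+g_i),\qquad Y_{i+1}=Y_i\setminus(U_i\cup\{x_i,y_i\}).\]
Thus $S_{i+1}\subseteq H$ is the set of subset sums of $g_1,\dots,g_i$.

Every step can be carried out and strictly enlarges $S_i$. Indeed, if this holds for the earlier steps and $S_i\neq H$, then $i\leq|S_i|<|H|$. Each step removes at most $\Delta+2$ vertices, so Lemma~\ref{pool} gives
\begin{equation}\label{eq.invariant}
H(Y_i)=H\qquad\text{and}\qquad|Y_i|\geq N+\Delta|\Gamma|.
\end{equation}
By Lemma~\ref{growth}, some $g\in P(Y_i)$ has $S_i+g\not\subseteq S_i$. This $g$ is non-zero, so it is the value of a gadget in $Y_i$.

The algorithm therefore stops with $S_{k+1}=H$, having chosen $k$ pairwise disjoint gadgets for some $0\leq k<|H|$. We distinguish two cases according to the size of $k$.

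\subsection{Finding a zero-sum embedding of $G$}

\begin{proposition}\label{fast}
If $k\leq n/\alpha$, then there is a zero-sum copy of $G$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{structure} to $X$ to obtain $s$ and $f$. Let $\kappa\leq\Delta$ be the greatest common divisor of $D\cup\{n\}$. Since $P(X)\subseteq H$ and $nf(x)=0$, the lemma and B\'ezout's identity give
\begin{equation}\label{eq.modH}
\kappa f(x)\equiv0\qquad\text{and}\qquad c(xy)\equiv s+f(x)+f(y)\pmod H
\end{equation}
for all distinct $x,y\in X$. We first construct an embedding $\phi$ into $X\setminus\{y_1,\dots,y_k\}$ with $c(\phi)\in H$.

Take $v_1,\dots,v_k$ from Lemma~\ref{blueprints} with $\deg(v_i)=|U_i|$. Let $\phi$ send $v_i$ to $x_i$, and the neighbors of $v_i$ bijectively to $U_i$. All vertices embedded so far have degrees divisible by $\kappa$. As $\kappa$ divides $2n$, it also divides the sum of the degrees of the remaining vertices.

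Partition the remaining vertices into \emph{bundles}, each of size at most $\kappa$ and with degree sum divisible by $\kappa$. This is possible because any $\kappa$ integers have a non-empty subfamily with sum divisible by $\kappa$ (two of the $\kappa+1$ partial sums are congruent). So we can split off bundles until fewer than $\kappa$ vertices are left, and these, if there are any, form the last bundle.

Embed the bundles one at a time. By Lemma~\ref{pool}, the number of unused vertices in $X\setminus\{y_1,\dots,y_k\}$ is always at least $|X|-v(G)-k>(\Delta-1)|\Gamma|$. Hence $\Delta$ of them have the same value of $f$, and we map the next bundle injectively into these. When all bundles are embedded, \eqref{eq.modH} gives
\[c(\phi)\equiv ns+\sum_{v\in V(G)}\deg(v)f(\phi(v))\equiv0\pmod H,\]
because $ns=0$, and each bundle, as well as each vertex outside the bundles, contributes a multiple of some $\kappa f(x)$.

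Now $-c(\phi)\in H=S_{k+1}$, so $-c(\phi)=\sum_{i\in I}g_i$ for some $I\subseteq[k]$. For each $i\in I$, move $v_i$ from $x_i$ to $y_i$. The $v_i$ are pairwise non-adjacent, so this adds exactly $\sum_{i\in I}g_i$ to the sum. The new embedding is zero-sum.
\end{proof}

\subsection{If the algorithm is slow}

\begin{proposition}\label{slow}
If $k>n/\alpha$, then some set of at least $N$ vertices spans at most $r$ colors.
\end{proposition}

\begin{proof}
We have $k<|H|\leq|\Gamma|\leq n<\alpha k$, and in particular $[\Gamma:H]<\alpha$. Since $|S_i|\geq i$ and $|H\setminus S_i|\geq k+1-i$, more than $k/3$ indices $i\in[k]$ satisfy
\[\min\{|S_i|,|H\setminus S_i|\}\geq\frac k3>\frac{|H|}{3\alpha}.\]
The $k$ increments $|S_{i+1}\setminus S_i|$ add up to $|H|-1<\alpha k$, so one of these indices has increment less than $3\alpha$. Fix such an $i$ and let $P=P(Y_i)$, which generates $H$ by \eqref{eq.invariant}. Lemma~\ref{growth} and the greedy choice of $g_i$ give
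\[3\alpha>|S_{i+1}\setminus S_i|\geq\frac{|P|}{3}\cdot\frac1{(3\alpha)^2},\]
that is, $|P|<81\alpha^3=\beta$.

Apply Lemma~\ref{structure} to $Y_i$ to obtain $s$ and $f$, and fix any $d\in D$. By (i), the function $d\cdot f$ takes at most $\beta^{3\Delta}$ values. By Fact~\ref{torsion}, multiplication by $d$ on $\Gamma$ has a kernel of size at most $\alpha\Delta^\beta$. Hence $f$ takes at most $\alpha\Delta^\beta\beta^{3\Delta}=q$ values. By (ii), the edges inside $Y_i$ receive at most $q^2\beta^6=r$ colors. Finally, $|Y_i|\geq N$ by \eqref{eq.invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Take $N=R_r(G)$. Either Proposition~\ref{fast} gives a zero-sum copy of $G$, or the set from Proposition~\ref{slow} contains a monochromatic copy of $G$, which is also zero-sum. If $n\geq\alpha|\Gamma|$, take $N=v(G)$ instead. Then $k<|\Gamma|\leq n/\alpha$, so Proposition~\ref{fast} always applies.
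\end{proof}

\section{Conclusion and further work}\label{sec.conclusion}

The divisibility hypothesis was used only through the facts that $|\Gamma|\leq n$ and that $ng=0$ for all $g\in\Gamma$. So Theorems~\ref{main} and~\ref{reduction} hold for every abelian group of order at most $e(G)$ whose exponent divides $e(G)$. The second bound in Theorem~\ref{reduction} makes precise the observation, sketched in the concluding section of \cite{KLMS}, that Theorem~\ref{ramseylinear} is unnecessary when $e(G)/|\Gamma|$ is large. For bounded degree graphs, it extends bounds of the type proved in \cite{CD25,HS26,Shapiro} from $\ZZ_p$ to all finite abelian groups.

We have chosen brevity over the size of the constants. Our $r$ is doubly exponential in $\Delta\log\Delta$, whereas \cite{KLMS} uses $200\Delta^{12}$ colors and loses a further factor of $\Delta^{42\Delta^6}$. It would be interesting to know how small $r$ can be in Theorem~\ref{reduction}, and in particular whether it has to grow with $\Delta$.

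Katz, Lian, Malekshahian and Shapiro conjecture that Theorem~\ref{main} extends to graphs of bounded degeneracy. Our argument does not settle this, since such a graph need not contain even two disjoint closed neighborhoods.

\begin{thebibliography}{99}

\bibitem{BS92}
L.~Babai and M.~Szegedy.
Local expansion of symmetrical graphs.
\emph{Combin. Probab. Comput.}, 1:1--11, 1992.

\bibitem{BD92}
A.~Bialostocki and P.~Dierker.
On the Erd\H{o}s--Ginzburg--Ziv theorem and the Ramsey numbers for stars and matchings.
\emph{Discrete Math.}, 110:1--8, 1992.

\bibitem{Caro94}
Y.~Caro.
A complete characterization of the zero-sum (mod 2) Ramsey numbers.
\emph{J. Combin. Theory Ser. A}, 68:205--211, 1994.

\bibitem{Carosurvey}
Y.~Caro.
Zero-sum problems---a survey.
\emph{Discrete Math.}, 152:93--113, 1996.

\bibitem{CRST}
V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi, and W.~T. Trotter, Jr.
The Ramsey number of a graph with bounded maximum degree.
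\emph{J. Combin. Theory Ser. B}, 34:239--243, 1983.

\bibitem{CD25}
L.~Colucci and M.~D'Emidio.
A linear upper bound on the zero-sum Ramsey number of forests in $\ZZ_p$.
arXiv:2512.06229, 2025.

\bibitem{EGZ}
P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv.
Theorem in the additive number theory.
\emph{Bull. Res. Council Israel}, 10F:41--43, 1961.

\bibitem{EH64}
P.~Erd\H{o}s and H.~Heilbronn.
On the addition of residue classes mod $p$.
\emph{Acta Arith.}, 9:149--159, 1964.

\bibitem{FS09}
J.~Fox and B.~Sudakov.
Density theorems for bipartite graphs and related Ramsey-type results.
\emph{Combinatorica}, 29:153--196, 2009.

\bibitem{HS26}
E.~Heath and A.~Simmons.
A linear upper bound on the $\ZZ_p$-Ramsey number of graphs with sufficiently large $2$-packing.
arXiv:2605.21817, 2026.

\bibitem{KLMS}
J.~Katz, X.~Lian, A.~Malekshahian, and A.~Shapiro.
A linear upper bound for zero-sum Ramsey numbers of bounded degree graphs.
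arXiv:2512.17790, 2025.

\bibitem{Olson75}
J.~E. Olson.
Sums of sets of group elements.
\emph{Acta Arith.}, 28:147--156, 1975.

\bibitem{Shapiro}
A.~Shapiro.
A linear upper bound on zero-sum Ramsey numbers of $d$-degenerate graphs in $\ZZ_p$.
arXiv:2604.10864, 2026.

\end{thebibliography}

\end{document}
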